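\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\mca}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Anticomplete sets of large treewidth]{Anticomplete sets of large treewidth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call two disjoint sets of vertices \emph{anticomplete} if no edge joins them. Chudnovsky, Hajebi and Spirkl showed that a graph of huge treewidth has two anticomplete sets of large treewidth, unless it has a large induced subgraph that is complete, complete bipartite, or an ample interrupted constellation. We give a short proof of this theorem that needs only Ramsey's theorem, the K\H{o}v\'ari--S\'os--Tur\'an theorem and basic properties of tree decompositions. It starts from a smallest set of vertices whose deletion leaves a graph of small treewidth.
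\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\poi=\{1,2,\ldots\}$ and $\poi_k=\{1,\ldots,k\}$. All graphs are finite and simple, and a set of vertices is identified with the subgraph it induces. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Paths in a graph are always induced, and $R^*$ is the set of internal vertices of a path $R$. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. Treewidth is denoted by $\tw$, and other terminology follows \cite{diestel}.

By the Grid Theorem of Robertson and Seymour \cite{GMV}, a graph of huge treewidth has two disjoint sets of vertices that both have large treewidth. Can the two sets be made anticomplete? El-Zahar and Erd\H{o}s \cite{eez} asked the corresponding question for chromatic number in graphs of bounded clique number, and a recent preprint of Liu and Meng \cite{liumeng} answers it in the negative. For treewidth, complete graphs and complete bipartite graphs are counterexamples. So is the following family, which goes back to a construction of Bonamy et al.\ \cite{deathstar}.

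An \emph{$s$-constellation in $G$} is an induced subgraph, written $(S,L)$, whose vertex set is the disjoint union of a stable set $S$ of size $s$ and a path $L$, where each vertex of $S$ has a neighbor in $L$. A \emph{route} is a path $R$ with two distinct ends in $S$ and with $R^*\subseteq L$. The constellation is \emph{ample} if no vertex of $L$ has two neighbors in $S$. It is \emph{interrupted} if $S$ has an ordering $x_1,\ldots,x_s$ such that, whenever $i<j<k$, the interior of every route from $x_i$ to $x_j$ contains a neighbor of $x_k$.

Chudnovsky, Hajebi and Spirkl proved that these three families account for all counterexamples:

\begin{theorem}[Chudnovsky, Hajebi, Spirkl {\cite[Theorem 1.4]{tw17}}]\label{thm:main}
Given $c,s,t\in\poi$, there exists $f_{\ref{thm:main}}=f_{\ref{thm:main}}(c,s,t)\in\poi$ such that every graph $G$ with $\tw(G)>f_{\ref{thm:main}}$ contains at least one of the following:
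\begin{enumerate}[{\rm (a)}]
\item an induced $K_{t+1}$ or an induced $K_{t,t}$;
\item an ample interrupted $s$-constellation;
\item two anticomplete sets, each of treewidth at least $c$.
\end{enumerate}
\end{theorem}

The proof in \cite{tw17}, the only earlier one we know of, begins with the theorem on strong blocks from \cite{tw7}. It turns a block into a complete minor with paths as branch sets, then into a half-induced complete bipartite minor, and then into an induced one. It ends by applying the main theorem of \cite{tw16}, which describes the unavoidable induced subgraphs of graphs with large complete bipartite induced minors.

Our proof uses none of these results, nor the Grid Theorem. It also gives slightly more, since cliques need not be excluded:

\begin{theorem}\label{thm:strong}
Given $c,s,t\in\poi$, there exists $f_{\ref{thm:strong}}=f_{\ref{thm:strong}}(c,s,t)\in\poi$ such that every graph $G$ contains at least one of the following:
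\begin{enumerate}[{\rm (a)}]
\item\label{out:a} an induced $K_{t,t}$;
\item\label{out:b} an ample interrupted $s$-constellation;
\item\label{out:c} two anticomplete sets, each of treewidth at least $c$;
\item\label{out:d} a set $Z$ with $\tw(G\setminus Z)<c$ that has no stable subset of size $f_{\ref{thm:strong}}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by applying Ramsey's theorem to $Z$.

Several ingredients have precedents. The plan of first finding a complete bipartite induced minor with single vertices on one side, and then examining how those vertices attach to the other side, comes from \cite{tw9,tw16}. Our last pigeonhole argument is like the one in \cite[Lemma~6.2]{tw17}. The exchange argument in Section~\ref{sec:model} adapts the standard proof that a minimum hitting set of a bramble is well-linked; see Reed \cite{reed}. Among recent work, the closest is that of Chudnovsky, Reinald and Thomass\'e \cite{crt}. They use protrusions to show that, in a graph without many pairwise anticomplete models of a fixed planar minor, a bounded number of closed neighborhoods meet all such models. We do not use their results.

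\section{Cohesive graphs, tools and a plan of the proof}\label{sec:tools}

A graph is \emph{$c$-cohesive} if it does not have two anticomplete sets that both have treewidth at least $c$. Connected sets are non-empty. A set $P$ \emph{sees} a vertex $x\notin P$ if $x$ has a neighbor in $P$. For a stable set $S$ in $G$, an \emph{$S$-family} is a possibly empty family of pairwise anticomplete connected subsets of $V(G)\setminus S$. An \emph{$n$-model} is a pair $(S,\mca{P})$, where $S$ is a stable set of size $n$ and $\mca{P}$ is an $S$-family of size $n$ whose members each see every vertex of $S$.

Recall that a graph with a $K_{c+1}$ minor or a $K_{c,c}$ minor has treewidth at least $c$. We quote two classical theorems.

\begin{theorem}[Ramsey \cite{ramsey}; Erd\H{o}s and Szekeres \cite{ErdSze}]\label{thm:ramsey}
For $a,b\in\poi$, a graph with no clique of size $a$ and no stable set of size $b$ has fewer than $a^b$ vertices.
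\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os, Tur\'an \cite{kst}]\label{thm:kst}
Given $\eps>0$ and $n\in\poi$, there exists $f_{\ref{thm:kst}}=f_{\ref{thm:kst}}(\eps,n)\in\poi$ such that every bipartite graph with sides $U,V$, each of size at least $f_{\ref{thm:kst}}$, and with at least $\eps|U||V|$ edges, has a $K_{n,n}$ subgraph.
\end{theorem}

(This is usually stated for sides of equal size. The version above follows by passing to random subsets of $U$ and $V$ of size $f_{\ref{thm:kst}}$.) The next lemma is also well known; compare \cite{GMV}.

\begin{lemma}\label{lem:pack}
Let $c,N\in\poi$, let $F$ be a graph with $\tw(F)<c$, and let $\mca{H}$ be a family of connected sets in $F$. Then either $\mca{H}$ has $N$ pairwise anticomplete members, or some set $W\subseteq V(F)$ with $|W|<cN$ meets every member of $\mca{H}$.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition of $F$ with bags of size at most $c$. For $H\in\mca{H}$, the nodes whose bags meet $H$ form a subtree $T_H$; let $r_H$ be its node closest to the root. As long as members remain, select a remaining member $H$ with $r_H$ deepest, add the bag of $r_H$ to $W$, and discard all members that meet this bag. Any remaining subtree that meets $T_H$ contains $r_H$, so its member is discarded. Thus the selected members have pairwise disjoint subtrees, and so they are pairwise anticomplete. If fewer than $N$ are selected, then $|W|<cN$.
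\end{proof}

The plan is as follows. Section~\ref{sec:loose} shows that in a $c$-cohesive graph, if each member of an $S$-family sees a small part of $S$, then many pairs in $S$ are seen together by no member. This is used twice. In Section~\ref{sec:model}, we take $S$ inside a smallest set whose deletion leaves treewidth less than $c$. Too many such pairs would make that set smaller still, and this leads to a large model. In Section~\ref{sec:const}, such pairs let us find the vertices of an interrupted constellation one at a time, from last to first.

\section{Loose pairs}\label{sec:loose}

Let $\mca{P}$ be an $S$-family. An ordered pair of distinct vertices of $S$ is \emph{loose} if no member of $\mca{P}$ sees both.

\begin{lemma}\label{lem:loose}
Let $c\in\poi$ and $\eps=(2c+2)^{-3}$. In a $c$-cohesive graph, let $S$ be a stable set with $|S|\geq 1/\eps$, and let $\mca{P}$ be an $S$-family whose members each see fewer than $\eps|S|$ vertices of $S$. Then there are at least $\eps|S|^2$ loose pairs.
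\end{lemma}

\begin{proof}
Suppose not. For each pair $(x,y)$ of distinct vertices of $S$ that is not loose, fix a member $P(x,y)$ that sees both. Let $h=2c+2$, and choose $z_1,\ldots,z_h\in S$ uniformly and independently at random. For $1\leq i<j\leq h$, each of the following $h$ events has probability at most $\eps$:
\begin{itemize}
\item $z_i=z_j$;
\item $(z_i,z_j)$ is loose;
\item $P(z_i,z_j)$ is defined and sees $z_l$ (one event for each $l\in\poi_h\setminus\{i,j\}$).
\end{itemize}
Since $\binom h2h\eps<1$, some choice avoids all these events. Then $z_1,\ldots,z_h$ are distinct, and among them $P_{ij}=P(z_i,z_j)$ sees exactly $z_i$ and $z_j$. In particular the sets $P_{ij}$ are distinct, and hence pairwise anticomplete. It follows that
\[
\{z_1,\ldots,z_{c+1}\}\cup\bigcup_{i<j\leq c+1}P_{ij}
\qquad\text{and}\qquad
\{z_{c+2},\ldots,z_{h}\}\cup\bigcup_{c+1<i<j}P_{ij}
\]
are anticomplete. Each has a $K_{c+1}$ minor, a contradiction.
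\end{proof}

We also need this in a Ramsey-type form.

\begin{lemma}\label{lem:scatter}
For $c,n\in\poi$, let $f_{\ref{lem:scatter}}(c,n)=(n(2c+2)^3)^n$. In a $c$-cohesive graph, let $S$ be a stable set with $|S|\geq f_{\ref{lem:scatter}}(c,n)$, and let $\mca{P}$ be an $S$-family whose members each see fewer than $n$ vertices of $S$. Then there is an $n$-subset $I$ of $S$ such that no member sees two vertices of $I$.
\end{lemma}

\begin{proof}
Form a graph on $S$ by joining two vertices when some member sees both. By Lemma~\ref{lem:loose}, every subset of $S$ of size $n(2c+2)^3$ contains a loose pair, and so is not a clique of this graph. Theorem~\ref{thm:ramsey} gives a stable set $I$ of size $n$ in it.
\end{proof}

\section{From deletion sets to models}\label{sec:model}

Here we prove:

\begin{theorem}\label{thm:model}
Given $c,n\in\poi$, there exists $f_{\ref{thm:model}}=f_{\ref{thm:model}}(c,n)\in\poi$ such that every $c$-cohesive graph $G$ contains either an $n$-model, or a set $Z$ with $\tw(G\setminus Z)<c$ that has no stable subset of size $f_{\ref{thm:model}}$.
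\end{theorem}

\begin{proof}
Set
\[
\eps=(2c+2)^{-3},\qquad N=f_{\ref{thm:kst}}(\eps,n),\qquad
f_{\ref{thm:model}}=\max\{N,\ f_{\ref{thm:kst}}(\eps,cN),\ 1/\eps\}.
\]
Choose $Z\subseteq V(G)$ of minimum size such that $F=G\setminus Z$ has treewidth less than $c$. We may assume that $Z$ has a stable subset $S$ of size $f_{\ref{thm:model}}$.

\sta{\label{st:linked}Let $A,B\subseteq S$ be disjoint, and let $W\subseteq V(F)$ with $|W|<|A|=|B|$. Then some component of $F\setminus W$ sees both a vertex of $A$ and a vertex of $B$.}

Suppose not. Let $X$ consist of $A$ and all components of $F\setminus W$ that see a vertex of $A$, and define $Y$ from $B$ in the same way. As $S$ is stable, $X$ and $Y$ are anticomplete, so by symmetry we may assume that $\tw(X)<c$. Let $Z'=(Z\setminus A)\cup W$. Every component of $G\setminus Z'=A\cup(F\setminus W)$ is contained in $X$ or in $F$, and hence $\tw(G\setminus Z')<c$. But $|Z'|<|Z|$, a contradiction. This proves \eqref{st:linked}.
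\medskip

Call a connected subset of $F$ \emph{heavy} if it sees at least $\eps|S|$ vertices of $S$.

\sta{\label{st:heavy}There are $N$ pairwise anticomplete heavy sets.}

Otherwise, by Lemma~\ref{lem:pack}, some $W\subseteq V(F)$ with $|W|<cN$ meets every heavy set. The components of $F\setminus W$ then form an $S$-family with no heavy member, so by Lemma~\ref{lem:loose} there are at least $\eps|S|^2$ loose pairs for this family. View these pairs as the edges of a bipartite graph between two copies of $S$. Theorem~\ref{thm:kst} gives $A,B\subseteq S$, both of size $cN$, such that all pairs in $A\times B$ are loose. Loose pairs have distinct entries, so $A$ and $B$ are disjoint, contrary to \eqref{st:linked}. This proves \eqref{st:heavy}.
\medskip

Form a bipartite graph between $S$ and the $N$ sets from \eqref{st:heavy} by joining each set to the vertices it sees. It has at least $\eps N|S|$ edges, so by Theorem~\ref{thm:kst} it has a $K_{n,n}$ subgraph. This subgraph gives an $n$-model in $G$.
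\end{proof}

An $n$-model yields an induced $K_{n,n}$ minor. So Theorems~\ref{thm:model} and~\ref{thm:ramsey} already imply the induced minor version of Theorem~\ref{thm:main}, which is \cite[Theorem~1.3]{tw17}.

\section{From models to constellations}\label{sec:const}

Let $S$ be a stable set, and let $P$ be a connected set, disjoint from $S$, that sees every vertex of $S$. A \emph{$c$-split} of $(S,P)$ is a pair $(A,B)$ of disjoint $c$-subsets of $S$ for which there are connected sets $P_A,P_B\subseteq P$ such that $P_A$ sees all of $A$ and none of $B$, while $P_B$ sees all of $B$ and none of $A$. The sets $P_A$ and $P_B$ may overlap.

We call $(S,P)$ \emph{$c$-tame} if it has no $c$-split and every vertex of $P$ has fewer than $c$ neighbors in $S$. In that case $(S',P')$ is also $c$-tame whenever $S'\subseteq S$ and $P'\subseteq P$ is a connected set that sees all of $S'$.

\begin{lemma}\label{lem:tame}
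Given $c,s\in\poi$ with $s\geq2$, there exists $f_{\ref{lem:tame}}=f_{\ref{lem:tame}}(c,s)\in\poi$ such that the following holds. If $G$ is $c$-cohesive and $(S,P)$ is a $c$-tame pair in $G$ with $|S|\geq f_{\ref{lem:tame}}$, then there is an interrupted $s$-constellation $(T,L)$ in $G$ with $T\subseteq S$ and $L\subseteq P$.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=2$, take $f_{\ref{lem:tame}}=2$, any two vertices of $S$, and a path in $P$ that sees both. For $s\geq3$, define $n_c\leq n_{c-1}\leq\cdots\leq n_0$ by
\[
n_c=\max\{c,\ f_{\ref{lem:tame}}(c,s-1)\},\qquad n_{j}=f_{\ref{lem:scatter}}(c,n_{j+1})\quad(0\leq j<c),
\]
and set $f_{\ref{lem:tame}}(c,s)=n_0+2c$.

Let $Q$ be a minimal connected subset of $P$ that sees at least $c$ vertices of $S$. By tameness $|Q|\geq2$, so there is $v\in Q$ with $Q\setminus\{v\}$ connected. Each of $Q\setminus\{v\}$ and $\{v\}$ sees fewer than $c$ vertices of $S$, and so $Q$ sees fewer than $2c$. Let $B=\{b_1,\ldots,b_c\}\subseteq S$ be a set of $c$ vertices seen by $Q$, and let $S_0$ be the set of all vertices of $S$ not seen by $Q$. Then $|S_0|\geq n_0$.

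Choose $j\in\{0,\ldots,c\}$ maximum such that some connected set $P'\subseteq P$ sees at least $n_j$ vertices of $S_0$ and none of $b_1,\ldots,b_j$. This is possible because $P$ itself works for $j=0$. If $j=c$, then any $c$ vertices of $S_0$ seen by $P'$ form a $c$-split with $B$, witnessed by $P'$ and $Q$. So $j<c$. Let $x=b_{j+1}$.

\sta{\label{st:top}There is a set $I\subseteq S_0$ of size $n_{j+1}$ such that $P'$ sees all of $I$, and every connected subset of $P'$ that sees two vertices of $I$ contains a neighbor of $x$.}

Let $\mca{P}$ be the family of components of the graph obtained from $P'$ by deleting the neighbors of $x$. Its members see none of $b_1,\ldots,b_{j+1}$, so by the maximality of $j$, each of them sees fewer than $n_{j+1}$ vertices of $S_0$. Apply Lemma~\ref{lem:scatter} to $\mca{P}$ and the set of vertices of $S_0$ seen by $P'$. We obtain a subset $I$ of size $n_{j+1}$ such that no member of $\mca{P}$ sees two vertices of $I$. Every connected subset of $P'$ containing no neighbor of $x$ lies in a member of $\mca{P}$. This proves \eqref{st:top}.
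\medskip

The pair $(I,P')$ is $c$-tame and $|I|\geq f_{\ref{lem:tame}}(c,s-1)$. By induction, there is an interrupted $(s-1)$-constellation $(T,L)$ with $T\subseteq I$ and $L\subseteq P'$. The interior of each of its routes is a connected subset of $P'$ that sees two vertices of $I$, and so contains a neighbor of $x$ by \eqref{st:top}. Since $|T|\geq2$, there is at least one route, so $x$ has a neighbor in $L$. Also $x\in S\setminus T$. Hence $(T\cup\{x\},L)$, with $x$ placed last in the ordering, is an interrupted $s$-constellation.
\end{proof}

It remains to find a tame pair in a large model, and to make the constellation ample.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Set
\[
q=\max\{c,t\},\qquad m=f_{\ref{lem:tame}}(q,s+q),\qquad n=3q\cdot4^m,\qquad f_{\ref{thm:strong}}=f_{\ref{thm:model}}(c,n).
\]
Assume that $G$ has none of the outcomes \ref{out:a}, \ref{out:c} and \ref{out:d}. Then $G$ is $c$-cohesive, and hence $q$-cohesive, and $G$ is $K_{q,q}$-free. Theorem~\ref{thm:model} gives an $n$-model $(S',\mca{P})$. Fix an $m$-subset $S$ of $S'$.

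\sta{\label{st:tame}There exists $P\in\mca{P}$ such that $(S,P)$ is $q$-tame.}

For each $q$-subset $A$ of $S$, fewer than $q$ members of $\mca{P}$ contain a vertex adjacent to all of $A$. Otherwise $A$, together with one such vertex from each of $q$ members, would induce $K_{q,q}$.

For each pair $(A,B)$, there are fewer than $2q$ members $P\in\mca{P}$ such that $(A,B)$ is a $q$-split of $(S,P)$. Otherwise, add to $A$ the sets $P_A$ from $q$ of these members, and add to $B$ the sets $P_B$ from $q$ others. The two resulting sets are anticomplete and each has a $K_{q,q}$ minor, a contradiction.

So fewer than $q\cdot2^m+2q\cdot4^m\leq n$ members fail to give a $q$-tame pair. This proves \eqref{st:tame}.
\medskip

By Lemma~\ref{lem:tame}, there is an interrupted $(s+q)$-constellation $(T,L)$ with $T\subseteq S$ and $L\subseteq P$. Let $x_1,\ldots,x_{s+q}$ be the corresponding ordering of $T$. Then $(\{x_1,\ldots,x_s\},L)$ is an interrupted $s$-constellation. Suppose that some $v\in L$ is adjacent to $x_i$ and $x_j$, where $i<j\leq s$. Then $\{v\}$ is the interior of a route from $x_i$ to $x_j$, so $v$ is adjacent to each of $x_{s+1},\ldots,x_{s+q}$, contrary to \eqref{st:tame}. Thus this $s$-constellation is ample, and \ref{out:b} holds.
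\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=f_{\ref{thm:strong}}(c,s,t)$ and $f_{\ref{thm:main}}=(t+1)^k+c$. Suppose that $G$ has none of the three outcomes. By Theorem~\ref{thm:strong}, there is a set $Z$ with $\tw(G\setminus Z)<c$ and with no stable subset of size $k$. Since $G$ is $K_{t+1}$-free, Theorem~\ref{thm:ramsey} gives $|Z|<(t+1)^k$. Hence $\tw(G)\leq|Z|+\tw(G\setminus Z)<f_{\ref{thm:main}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{tw7}
T.~Abrishami, B.~Alecu, M.~Chudnovsky, S.~Hajebi and S.~Spirkl.
Induced subgraphs and tree decompositions VII. Basic obstructions in $H$-free graphs.
\emph{J. Combin. Theory Ser. B}, 164:443--472, 2024.

\bibitem{tw9}
B.~Alecu, M.~Chudnovsky, S.~Hajebi and S.~Spirkl.
Induced subgraphs and tree decompositions IX. Grid theorem for perforated graphs.
\emph{Adv. Comb.}, Paper No.~3, 2025.

\bibitem{deathstar}
M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet, C.~Hilaire, S.~Thomass\'e and A.~Wesolek.
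Sparse graphs with bounded induced cycle packing number have logarithmic treewidth.
\emph{J. Combin. Theory Ser. B}, 167:215--249, 2024.

\bibitem{tw16}
M.~Chudnovsky, S.~Hajebi and S.~Spirkl.
Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors.
arXiv:2410.16495, 2024.

\bibitem{tw17}
M.~Chudnovsky, S.~Hajebi and S.~Spirkl.
Induced subgraphs and tree decompositions XVII. Anticomplete sets of large treewidth.
arXiv:2411.11842, 2024.

\bibitem{crt}
M.~Chudnovsky, A.~Reinald and S.~Thomass\'e.
Forbidding anticomplete planar minors: Induced Erd\H{o}s--P\'osa property and Maximum Independent Set in QP.
arXiv:2607.09646, 2026.

\bibitem{diestel}
R.~Diestel.
\emph{Graph Theory}. Graduate Texts in Mathematics 173, fifth edition. Springer, 2018.

\bibitem{eez}
M.~El-Zahar and P.~Erd\H{o}s.
On the existence of two nonneighboring subgraphs in a graph.
\emph{Combinatorica}, 5(4):295--300, 1985.

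\bibitem{ErdSze}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{kst}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{liumeng}
C.~Liu and B.~Meng.
A disproof of the El-Zahar--Erd\H{o}s conjecture.
arXiv:2611.24735, 2026.

\bibitem{ramsey}
F.~P.~Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\bibitem{reed}
B.~A.~Reed.
Tree width and tangles: a new connectivity measure and some applications.
In \emph{Surveys in Combinatorics, 1997}, London Math. Soc. Lecture Note Ser. 241, pages 87--162. Cambridge University Press, 1997.

\bibitem{GMV}
N.~Robertson and P.~Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\end{thebibliography}

\end{document}
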